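\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Signs and asymptotics of the elliptic Faulhaber polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subtraction-free recurrence and a complete large-order expansion are found for the elliptic Faulhaber polynomials. They settle three conjectures of Grosset and Veselov. The two conjectures on signs are proved. The conjecture on the trigonometric limit is proved for all rectangular and all non-rhombic lattices, and is shown to be false in general.
\end{abstract}

\maketitle

\section{Introduction}

It has been known since Faulhaber and Jacobi that $1^{2m-1}+2^{2m-1}+\dots+n^{2m-1}$ is a polynomial $F_m$ in $\lambda=n(n+1)/2$:
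$$F_2=\lambda^2,\quad F_3=\tfrac13\lambda^2(4\lambda-1),\quad F_4=\tfrac13\lambda^2(6\lambda^2-4\lambda+1),\ \dots$$
The coefficients of $F_m$ alternate in sign, a fact explained combinatorially by Gessel and Viennot \cite{Gessel} (see also Knuth \cite{K}). For large $m$ the suitably normalised polynomial $F_m(\frac{x^2+x}{2})$ approaches $\sin^2\pi x$, as follows from the asymptotics of the Bernoulli polynomials \cite{Dil}.

Fairlie and Veselov \cite{FV} recognised the $F_m$ in the values of the Korteweg--de Vries (KdV) integrals on a soliton profile. This led Grosset and Veselov \cite{GV} to the {\it elliptic Faulhaber polynomials}
$$\mathcal F_m(\lambda|\gamma)=\oint_\gamma T_m[2\lambda\wp_*(z)]\,dz,\qquad (\wp_*')^2=4\wp_*^3-g_1\wp_*^2-g_2\wp_*-g_3 .$$
Here $T_1=u$, $T_2=u^2$, $T_3=u_x^2+2u^3,\dots$ are the KdV densities and $\gamma$ is a cycle on the elliptic curve. The function $\wp=\wp_*-g_1/12$ is the Weierstrass function of a lattice $\Lambda$. Put
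$$\omega=\frac12\oint_\gamma dz,\qquad \xi=-\frac12\oint_\gamma\wp_*\,dz,\qquad \eta=-\frac12\oint_\gamma\wp\,dz=\xi+\frac{g_1}{12}\,\omega .$$
Theorem 1 of \cite{GV} and its proof show that
\begin{equation}\label{form}
\mathcal F_m=\omega\sum_{j+2k+3l=m}A^{(m)}_{jkl}(\lambda)\,g_1^jg_2^kg_3^l-\xi\sum_{j+2k+3l=m-1}B^{(m)}_{jkl}(\lambda)\,g_1^jg_2^kg_3^l
\end{equation}
for some polynomials $A^{(m)}_{jkl}$, $B^{(m)}_{jkl}$ with rational coefficients, and that $B^{(m)}_{m-1,0,0}=\frac4{2m-1}F_m$.

That paper ends with three conjectures. Conjecture 1 states that in the Weierstrass case $g_1=0$ all these polynomials have coefficients of alternating signs. The same pattern was observed there in the Jacobi case $g_3=0$, but not in general. Conjecture 2 is the corresponding positivity statement for the {\it elliptic Bernoulli numbers} $\mathcal B_{2k}=\frac12\oint_\gamma(\wp^{(k-1)})^2dz$. Conjecture 3 states that for bounded real $x$
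\begin{equation}\label{limit}
\Phi_m(x):=\frac{\mathcal F_m(\frac{x^2+x}2)}{2\mathcal B_{2m-2}}\ \longrightarrow\ \frac{\sin^2\pi x}{\pi^2},\qquad m\to\infty .
\end{equation}
The polynomials $\mathcal F_m$ were later discussed by Takemura \cite{Take} in connection with WKB analysis and used by Ba\c sar and Dunne \cite{BD} in gauge theory. As far as we know, the conjectures have remained open.

In this paper we settle all three. Let us call a polynomial $\sum_{r=2}^m(-1)^{m-r}b_r\lambda^r$ {\it alternating} if all $b_r\ge0$, and {\it strictly alternating} if all $b_r>0$.

\begin{theorem}\label{signs}
Let $m\ge2$.
\begin{enumerate}
\item[(i)] All the polynomials $B^{(m)}_{jkl}$ in (\ref{form}) are alternating.
\item[(ii)] If $jl=0$, then $A^{(m)}_{jkl}$ and $B^{(m)}_{jkl}$ are strictly alternating, with the single exception of $A^{(m)}_{m00}=0$.
\item[(iii)] For every $l\ge1$ the polynomial $A^{(3l+1)}_{10l}$ is not alternating.
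\end{enumerate}
\end{theorem}

Part (ii) with $j=0$ is Conjecture 1 in a strict form, and with $l=0$ it is the Jacobi version. Part (iii) shows that the condition $jl=0$ cannot be dropped. For example,
$$A^{(4)}_{020}=\tfrac2{21}\lambda^2(25\lambda^2-40\lambda+24),\qquad A^{(4)}_{101}=\tfrac87\lambda^2(3\lambda^2-2\lambda-3).$$
The proof rests on a recurrence without subtractions (Proposition \ref{rec}). Conjecture 2 is proved on the way (Corollary \ref{conj2}).

Our second result gives the behaviour of $\mathcal F_m$ for large $m$ to all orders. We assume that the curve is non-singular and identify a cycle with its period, so that $\gamma=2\omega\in\Lambda$ and $\xi=\xi(\gamma)$, $\eta=\eta(\gamma)$. Let $\langle v,w\rangle=\operatorname{Im}(\bar vw)/\operatorname{area}(\mathbb C/\Lambda)$ be the intersection number. For $\gamma\ne0$ let $W$ be the set of the shortest among the lattice vectors {\it not parallel to} $\gamma$, and let $\varrho$ be their length. Define $h_n(w)$ by the formal series
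$$\sum_{n\ge0}h_n(w)t^n=\exp\Big(2\sum_{k\ge1}(-1)^k\mathcal F_k(\lambda|w)\,t^{2k-1}\Big)=1+8\lambda\xi(w)t+\dots$$

\begin{theorem}\label{asym}
Let $\gamma\neq 0$ and $\lambda=(x^2+x)/2$. For every $N\ge1$, as $m\to\infty$,
\begin{multline*}
\mathcal F_m(\lambda|\gamma)=(-1)^{m-1}\frac{2i}{\pi}\sin^2\pi x\sum_{w\in W}\langle\gamma,w\rangle\sum_{n=0}^{N-1}h_n(w)\frac{(2m-2-n)!}{w^{2m-1-n}}\\
+O\Big(\frac{(2m-2-N)!}{\varrho^{2m}}\Big),
\end{multline*}
uniformly for $x$ in compact subsets of $\mathbb C$.
\end{theorem}

Thus the late polynomials on one cycle are governed by the early ones on the shortest transversal cycles. Recall that a lattice is {\it rhombic} if it has a basis of two vectors of equal length.

\begin{corollary}\label{conj3}
{\rm (a)} If $\Lambda$ is rectangular, or is not rhombic, then (\ref{limit}) holds for every $\gamma\ne0$, with error $O(1/m)$, uniformly on compact subsets of $\mathbb C$.

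{\rm (b)} Suppose that $W=\{\pm v,\pm w\}$, where $\langle\gamma,v\rangle=\langle\gamma,w\rangle$, the ratio $v/w$ is not a root of unity and $v\xi(v)\ne w\xi(w)$. Then (\ref{limit}) fails for every non-integer $x$. This happens for $g_1=0$, $\Lambda=\mathbb Z+\mathbb Z(\frac12+i)$ and $\gamma=1$.
\end{corollary}

So Conjecture 3 holds for generic curves and for all the curves of the smooth real Lam\'e operators, but it can fail even for the real cycle of a real curve.

In section 6 we turn to the Lam\'e density of states and also sharpen Theorem 2 of \cite{GV}. Some remaining questions are collected at the end.

\section{The Gelfand--Dikii polynomials}

It is convenient to put
$$\nu=-2\lambda,\qquad u=-\nu\wp_*,\qquad f_m=(-1)^m\mathcal F_m .$$
Alternation in $\lambda$ then means that the coefficients of $f_m$, as a polynomial in $\nu$, are non-negative.

Let $\chi=\kappa+\sum_{n\ge1}\sigma_n(2\kappa)^{-n}$ be the formal solution of the Riccati equation
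\begin{equation}\label{ric}
\chi'+\chi^2=\kappa^2+u .
\end{equation}
Modulo total derivatives one has $\sigma_{2m}\equiv0$ and $T_m\equiv(-1)^{m-1}\sigma_{2m-1}$ (see \cite[section 2]{GV}). Hence
\begin{equation}\label{formal}
\oint_\gamma\chi\,dz=\kappa\gamma-\sum_{m\ge1}f_m\,(2\kappa)^{1-2m}.
\end{equation}
Let $p$ be the part of $\chi$ which is odd in $\kappa$, and write $G=\kappa/p=\sum_{m\ge0}G_m(2\kappa)^{-2m}$. Then $G_0=1$. For $m\ge1$ the coefficient $G_m$ is a polynomial in $u$ and its derivatives, homogeneous of rank $2m$ if $u^{(j)}$ is given rank $j+2$. It is therefore an even elliptic function with poles only on $\Lambda$, of order at most $2m$. As a polynomial in $\nu$ it has degree at most $m$ and no constant term.

The following identities are classical \cite{GD}. We derive them in order to fix the constants.

\begin{lemma}\label{GD}
For $m\ge0$
\begin{gather}
G_{m+1}'=G_m'''+\nu(4\wp_*G_m'+2\wp_*'G_m),\label{lenard}\\
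\oint_\gamma G_{m+1}\,dz=2(2m+1)f_{m+1},\qquad \frac{\partial f_{m+1}}{\partial\nu}=\oint_\gamma\wp_*G_m\,dz.\label{var}
\end{gather}
\end{lemma}

{\it Proof.} The odd part of (\ref{ric}) gives $\chi=p-p'/(2p)$. The even part then becomes $2GG''-G'^2+4\kappa^2=4(\kappa^2+u)G^2$. Differentiating, we get $G'''=4(\kappa^2+u)G'+2u'G$, which is (\ref{lenard}).

If $\partial$ is the derivative in $\kappa$ or in $\nu$, then (\ref{ric}) implies $(\partial\chi/p)'+2\partial\chi=\partial(\kappa^2+u)/p$. So $\partial_\kappa\oint\chi\,dz=\oint G\,dz$ and $\partial_\nu\oint\chi\,dz=-\frac1{2\kappa}\oint\wp_*G\,dz$. Comparison with (\ref{formal}) gives (\ref{var}). \qed

\section{The elliptic Bernoulli numbers}

The invariants of $\wp$ are
\begin{equation}\label{hat}
\hat g_2=g_2+\tfrac1{12}g_1^2,\qquad \hat g_3=g_3+\tfrac1{12}g_1g_2+\tfrac1{216}g_1^3 .
\end{equation}
In the Laurent series $\wp_*=\sum_{k\ge0}c_kz^{2k-2}$ we have $c_0=1$, $c_1=g_1/12$, $c_2=\hat g_2/20$, $c_3=\hat g_3/28$ and
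$$c_k=\frac3{(2k+1)(k-3)}\sum_{j=2}^{k-2}c_jc_{k-j},\qquad k\ge4.$$
Give $g_j$ and $\hat g_j$ the weight $2j$. We call a homogeneous polynomial in $\hat g_2,\hat g_3$ {\it full} if every monomial of its weight occurs with a positive coefficient. A monomial of weight at least $8$ is a product of two non-constant ones, so by induction $c_k$ is full for all $k\ge2$.

We will use the derivation of Frobenius and Stickelberger \cite{FS}
$$D=6\hat g_3\frac{\partial}{\partial\hat g_2}+\frac13\hat g_2^2\frac{\partial}{\partial\hat g_3}$$
and the classical identity, in which $\zeta$ is the Weierstrass zeta-function,
\begin{equation}\label{Dp}
D\wp=\zeta\wp'+2\wp^2-\tfrac13\hat g_2=(\zeta\wp)'+\tfrac12\wp''-\tfrac1{12}\hat g_2 .
\end{equation}
To check it, note that both sides are even solutions of $\wp'y'-\wp''y=-3\hat g_3\wp-\frac16\hat g_2^2$, while the solutions of the homogeneous equation are odd.

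\begin{prop}\label{bern}
For $k\ge2$
\begin{align}
\mathcal B_{2k}&=(-1)^{k-1}(2k-2)!\,\big(\omega\,Dc_k-2k\,\eta\,c_k\big)\label{B1}\\
&=(-1)^k\pi i\,(2k)!\sum_{w\in\Lambda\setminus0}\frac{\langle\gamma,w\rangle}{w^{2k+1}}.\label{B2}
\end{align}
\end{prop}

{\it Proof.} Write $\wp\,\wp^{(2k-2)}=\alpha+\beta\wp+Q''$, where $Q$ is a polynomial in $\wp$ and the primes are derivatives in $z$. Integration by parts gives $\mathcal B_{2k}=(-1)^{k-1}(\alpha\omega-\beta\eta)$. Comparing the coefficients of $z^{-2}$ we find
$$\beta=(2k-1)!\,c_k+(2k-2)!\,c_k=2k\,(2k-2)!\,c_k .$$
To find $\alpha$ we multiply by $\zeta$ and take the residue at zero. An elliptic function with a single pole has no residue, so $\Res\zeta Q''=-\Res\wp'Q=0$. Also $\Res\zeta\wp=-\frac12\Res(\zeta^2)'=0$. Using (\ref{Dp}) we get
$$\alpha=\Res\zeta\wp\,\wp^{(2k-2)}=-\Res(\zeta\wp)'\wp^{(2k-3)}=-\Res(D\wp)\,\wp^{(2k-3)}.$$
Here $D\wp=\sum_{j\ge2}Dc_j\,z^{2j-2}$ is regular and the principal part of $\wp^{(2k-3)}$ is $-(2k-2)!\,z^{1-2k}$. Hence $\alpha=(2k-2)!\,Dc_k$, which proves (\ref{B1}).

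Applying $D$ to $\wp(z+w)=\wp(z)$ and using (\ref{Dp}), we see that $Dw=-2\eta(w)$ for $w\in\Lambda$. Now (\ref{B2}) follows from (\ref{B1}), the Eisenstein series $c_k=(2k-1)\sum w^{-2k}$ and the Legendre relation $w\eta(\gamma)-\gamma\eta(w)=\pi i\langle\gamma,w\rangle$. \qed

Since $D$ preserves positivity of coefficients and $\mathcal B_2=\hat g_2\omega/12$, we obtain Conjecture 2.

\begin{corollary}\label{conj2}
For all $k\ge1$ we have $\mathcal B_{2k}=(-1)^{k-1}(\hat A^{(k)}\omega-\hat B^{(k)}\eta)$, where $\hat A^{(k)}$ and $\hat B^{(k)}$ are polynomials in $\hat g_2,\hat g_3$ with positive rational coefficients.
\end{corollary}

{\bf Remark.} Proposition \ref{bern} says that $\mathcal B_{2k}$ is essentially the derivative of an Eisenstein series in the modulus. This can also be read off from the Fourier series of $\wp$, and we claim no novelty for it in that form.

\section{The signs of the coefficients}

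Instead of the powers of $\wp$ we use the basis
$$e_0=1,\qquad e_a=\frac{\wp^{(2a-2)}}{(2a-1)!}\quad(a\ge1)$$
and write $G_m=\sum_{a\ge0}r_{m,a}e_a$. Thus $r_{0,0}=1$, and $r_{m,a}=0$ for $a>m$. We have $e_1=z^{-2}+O(z^2)$ and $e_a=z^{-2a}+\frac{c_a}{2a-1}+O(z^2)$ for $a\ge2$. So the Laurent coefficient $\tilde r_{m,a}$ of $G_m$ at $z^{-2a}$ is
\begin{equation}\label{tilde}
\tilde r_{m,0}=r_{m,0}+\sum_{a\ge2}\frac{c_a}{2a-1}\,r_{m,a},\qquad \tilde r_{m,a}=r_{m,a}\quad(a\ge1).
\end{equation}
By (\ref{B1}) and the relation $\wp^2=\frac16\wp''+\frac1{12}\hat g_2$ we have $\frac12\oint_\gamma\wp_*e_a\,dz=\alpha_a\omega-\beta_a\eta$, where
\begin{gather*}
\alpha_0=c_1,\quad\beta_0=1,\qquad\alpha_1=\frac{\hat g_2}{12},\quad\beta_1=c_1,\\
\alpha_a=\frac{Dc_a}{2a-1},\quad\beta_a=\frac{2a\,c_a}{2a-1}\qquad(a\ge2).
\end{gather*}

\begin{prop}\label{rec}
For $m\ge0$ and $a\ge1$
\begin{align}
r_{m+1,a}&=(2a-1)(2a-2)\,\tilde r_{m,a-1}+\frac{2\nu}a\sum_{k\ge0}(2a+k-1)\,c_k\,\tilde r_{m,a+k-1},\label{R1}\\
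r_{m+1,0}&=2(2m+1)\int_0^\nu\sum_{b\ge0}\alpha_b\,r_{m,b}\,d\nu,\label{R2}\\
f_{m+1}&=2\int_0^\nu\sum_{b\ge0}(\alpha_b\omega-\beta_b\eta)\,r_{m,b}\,d\nu.\label{R3}
\end{align}
In particular all the $r_{m,b}$, $b\geq 0$, are polynomials in $\nu,g_1,g_2,g_3$ with non-negative coefficients.
\end{prop}

{\it Proof.} Compare the coefficients of $z^{-2a-1}$ in (\ref{lenard}). The left-hand side gives $-2a\,r_{m+1,a}$, and $G_m'''$ gives $-2a(2a-1)(2a-2)\tilde r_{m,a-1}$. The term $c_kz^{2k-2}$ of $\wp_*$ meets the term $\tilde r_{m,b}z^{-2b}$ of $G_m$ with $b=a+k-1\ge0$, and the product carries the factor $-8b+2(2k-2)=-4(2a+k-1)$. This proves (\ref{R1}).

Formula (\ref{R3}) is the second identity in (\ref{var}), since $f_{m+1}=0$ at $\nu=0$. The first identity in (\ref{var}) reads
$$r_{m+1,0}\,\omega-r_{m+1,1}\,\eta=(2m+1)f_{m+1}.$$
By the Legendre relation $\omega$ and $\eta$ are linearly independent functions of $\gamma$. Comparing the coefficients of $\omega$ with the help of (\ref{R3}) gives (\ref{R2}).

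By (\ref{hat}) and the previous section, $c_k$, $\alpha_b$, $\beta_b$ have non-negative coefficients in $g_1,g_2,g_3$. The last claim now follows from (\ref{tilde})--(\ref{R2}) by induction on $m$. \qed

The point is that (\ref{lenard}) determines the principal part of $G_{m+1}$ without subtractions, but leaves a constant of integration. That constant is recovered, again without subtractions, by integrating in the coupling $\nu$.

\medskip

{\it Proof of Theorem \ref{signs}.} Substituting $\eta=\xi+c_1\omega$ into (\ref{R3}) gives
\begin{equation}\label{fm}
f_m=2\int_0^\nu\sum_{a=0}^{m-1}(d_a\omega-\beta_a\xi)\,r_{m-1,a}\,d\nu,\qquad d_a=\alpha_a-c_1\beta_a .
\end{equation}
For $m\ge2$ only the powers $\nu^2,\dots,\nu^m$ occur here. Since $\beta_a$ and $r_{m-1,a}$ have non-negative coefficients, (i) follows.

We have $d_0=0$ and $d_1=g_2/12$. For $a\ge2$, Euler's identity $2a\,c_a=4\hat g_2\,\partial c_a/\partial\hat g_2+6\hat g_3\,\partial c_a/\partial\hat g_3$ and (\ref{hat}) give
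\begin{equation}\label{da}
(2a-1)d_a=\Big(6g_3+\frac{g_1g_2}6\Big)\frac{\partial c_a}{\partial\hat g_2}+\Big(\frac{g_2^2}3+\frac{g_1^2g_2}{72}-\frac{g_1g_3}2\Big)\frac{\partial c_a}{\partial\hat g_3}.
\end{equation}
All the $d_a$ vanish when $g_2=g_3=0$, so $A^{(m)}_{m00}=0$. Call a monomial $g_1^jg_2^kg_3^l$ {\it admissible} if $jl=0$. The only negative term in (\ref{da}) is divisible by $g_1g_3$. Therefore each summand of (\ref{fm}) contributes non-negatively to each admissible monomial at $\omega$, as it does at $-\xi$.

For strictness it is enough to consider the summand $a=m-1$. By (\ref{R1})
$$r_{m-1,m-1}=\prod_{a=1}^{m-1}\frac{2(2a-1)}a\big(\nu+a(a-1)\big),$$
which has positive coefficients at all of $\nu,\dots,\nu^{m-1}$. So we have to show that $\beta_a$ contains all admissible monomials of weight $2a$, and that $d_a$ contains all those of weight $2a+2$ except $g_1^{a+1}$. This is clear for $a=1$, so let $a\geq 2$.

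After the substitution (\ref{hat}) a full polynomial contains every admissible monomial $g_1^jg_2^kg_3^l\neq g_1$ of its weight. Indeed, if $j=2j'+3j''$ with $j',j''\geq 0$, the monomial occurs in $\hat g_2^{k+j'}\hat g_3^{l+j''}$. Otherwise $j=1$, $l=0$, $k\ge1$, and it occurs in $\hat g_2^{k-1}\hat g_3$. This settles the case of $\beta_a$. The two partial derivatives of $c_a$ are full as well. An admissible monomial of weight at least $6$ which is not a power of $g_1$ is the product of one of $g_3$, $g_1g_2$, $g_2^2$, $g_1^2g_2$ and an admissible monomial other than $g_1$. So by (\ref{da}) each such monomial of weight $2a+2$ occurs in $d_a$. This proves (ii).

For $m\ge3$ the recurrence gives $G_{m-1}=2(2m-3)!\,\nu\,e_{m-1}+O(\nu^2)$. Hence the coefficient of $\nu^2\omega$ in (\ref{fm}) is $2(2m-3)!\,d_{m-1}$. Let $m=3l+1$. Modulo the ideal $(g_1^2,g_2)$ we have $\hat g_2\equiv0$ and $\hat g_3\equiv g_3$. Also $\partial c_{3l}/\partial\hat g_2\equiv0$, because its weight is not divisible by $6$. By (\ref{da}), $d_{3l}$ is congruent to a negative multiple of $g_1g_3^l$. So the coefficient of $\lambda^2$ in $A^{(3l+1)}_{10l}$ has the wrong sign, which proves (iii). \qed

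\section{The asymptotics for large $m$}

The series (\ref{formal}) is the asymptotic expansion of a Floquet exponent of the Lam\'e equation
\begin{equation}\label{lame}
\psi''=\big(\kappa^2+x(x+1)\wp_*(z)\big)\psi .
\end{equation}
We recover its late coefficients from exponentially small jumps, a method going back to Bender and Wu \cite{BW}. The shape of the answer is suggested by exact WKB analysis, namely by the jump formula of Delabaere, Dillinger and Pham \cite{DDP} and by the work of Gaiotto, Moore and Neitzke \cite{GMN}. We do not rely on that theory, since the jumps can be found directly from the Fricke trace identity. All the estimates below are uniform for $x$ in a compact subset of $\mathbb C$.

We start with a standard fact.

\begin{lemma}\label{floq}
Let $w\in\Lambda\setminus0$, and let $\Delta(\kappa)$ be the trace of the transfer matrix of (\ref{lame}) along a segment $[z_0,z_0+w]$ avoiding $\Lambda$. Then $\Delta=2\cosh\phi$ for an odd function $\phi(\kappa)$ with the following property. In every closed sector which meets the line $\re\kappa w=0$ only at the origin, $\phi$ is holomorphic for large $|\kappa|$ and has the asymptotic expansion $\oint_w\chi\,dz$.
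\end{lemma}

{\it Proof.} Let $\chi_\pm$ be the series $\chi(z,\pm\kappa)$ truncated after the term with $\sigma_N$. These periodic functions satisfy (\ref{ric}) up to $O(\kappa^{-N})$. The substitution $\psi=y_++y_-$, $\psi'=\chi_+y_++\chi_-y_-$ preserves the trace and leads to the system
$$y'=\big(\operatorname{diag}(\chi_+,\chi_-)+O(\kappa^{-N-1})\big)y .$$
For $\re\kappa w\ge0$, variation of constants and Gronwall's inequality give
$$\Delta=e^{\int\chi_+dz}+e^{\int\chi_-dz}+O(\kappa^{-N-1}e^{\kappa w}).$$
So in a closed sector inside $\re\kappa w>0$ the larger root of $\mu+\mu^{-1}=\Delta$ is holomorphic for large $|\kappa|$ and equals $e^{\int\chi_+dz}(1+O(\kappa^{-N-1}))$ for every $N$. Put $\phi=\kappa w+\log(\mu e^{-\kappa w})$, with the principal logarithm. Since $\Delta$ is even and the series (\ref{formal}) is odd, the odd extension of $\phi$ serves in the other half-plane. \qed

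Let $w_1$ be a shortest non-zero vector of $\Lambda$. Let $w_2$ be a shortest one not parallel to $w_1$, with the sign chosen so that $\re\bar w_1w_2\le0$, and put $w_3=-w_1-w_2$. Then $w_1,w_2$ is a reduced basis, with $|\re\bar w_1w_2|\le|w_1|^2/2$. It follows that
\begin{equation}\label{obt}
\re\bar w_jw_k\le0\qquad\text{for all }j\ne k,
\end{equation}
and that every primitive vector of length at most $|w_2|$ is one of the $\pm w_j$. The vectors of $W$ are primitive, and $\varrho\le|w_2|$ because $w_1$ and $w_2$ are not both parallel to $\gamma$. Hence
\begin{equation}\label{Wsub}
W\subset\{\pm w_1,\pm w_2,\pm w_3\}.
\end{equation}
We now renumber the $w_j$ so that $\langle w_1,w_2\rangle=\langle w_2,w_3\rangle=\langle w_3,w_1\rangle=1$.

Take a parallelogram with sides $w_1,w_2$ whose boundary and diagonals avoid $\Lambda$. Let $\Delta_j=2\cosh\phi_j$ be the traces along its two sides and along the diagonal $w_3$. The three lines $\re\kappa w_j=0$ divide the plane into six open sectors. In anticlockwise order they are
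$$\Sigma_1,\ -\Sigma_2,\ \Sigma_3,\ -\Sigma_1,\ \Sigma_2,\ -\Sigma_3,\qquad \Sigma_j=\{\re\kappa w_k<0,\ \re\kappa w_l<0\},$$
where from now on $\{j,k,l\}=\{1,2,3\}$. Since (\ref{formal}) is additive in the cycle, the odd function
$$\delta=\phi_1+\phi_2+\phi_3$$
has zero asymptotic expansion in each of these sectors. Its actual size is as follows.

\begin{lemma}\label{jump}
As $\kappa\to\infty$ along a ray in $\Sigma_j$,
$$\delta=-4\sin^2\pi x\;e^{-2\phi_j}+O\big(|e^{-2\kappa(w_j-w_k)}|+|e^{-2\kappa(w_j-w_l)}|\big).$$
\end{lemma}

{\it Proof.} Let $M_1,M_2\in SL_2(\mathbb C)$ be the transfer matrices along the sides. The parallelogram contains exactly one pole, so one of its two halves contains none, and $\Delta_3=\tr M_1M_2$. The commutator of $M_1$ and $M_2$ is the monodromy around a regular singular point with exponents $x+1$ and $-x$. The Fricke identity therefore gives
$$\Delta_1^2+\Delta_2^2+\Delta_3^2-\Delta_1\Delta_2\Delta_3-2=\tr(M_1M_2M_1^{-1}M_2^{-1})=2\cos2\pi x .$$
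In terms of the $\phi_j$ this factorises as
$$\big(\cosh\phi_j-\cosh(\phi_k+\phi_l)\big)\big(\cosh\phi_j-\cosh(\phi_k-\phi_l)\big)=-\sin^2\pi x ,$$
or equivalently
$$\sinh\frac\delta2\,\sinh\Big(\phi_j-\frac\delta2\Big)\,e^{\phi_j}\big(1+e^{-2\phi_j}-e^{2\phi_k-\delta}-e^{2\phi_l-\delta}\big)=-\sin^2\pi x .$$
Along the ray, $\delta$, $e^{-\phi_j}$, $e^{\phi_k}$ and $e^{\phi_l}$ tend to zero. This gives first $\delta=O(e^{-2\phi_j})$ and then
$$\delta=-4\sin^2\pi x\;e^{-2\phi_j}\big(1+O(|e^{-2\phi_j}|+|e^{2\phi_k}|+|e^{2\phi_l}|)\big).$$
It remains to note that $e^{-2\phi_j}=e^{2\phi_k+2\phi_l-2\delta}$ and that $\phi_n-\kappa w_n$ is bounded for $n=1,2,3$. \qed

\medskip

{\it Proof of Theorem \ref{asym}.} First we choose unit vectors $\theta_j\in\Sigma_j$ such that
\begin{equation}\label{ray}
\re\theta_j(w_j-w_k)>|w_j|,\qquad\re\theta_j(w_j-w_l)>|w_j| .
\end{equation}
For $\theta=\bar w_j/|w_j|$ the numbers $\re\theta w_k$ and $\re\theta w_l$ are non-positive by (\ref{obt}), and their sum is $-|w_j|$. If both are negative, take $\theta_j=\theta$. If, say, $\re\theta w_k=0$, rotate $\theta$ into $\Sigma_j$ by a small angle $\varepsilon$. The first expression in (\ref{ray}) becomes $|w_j|\cos\varepsilon+|w_k|\sin\varepsilon>|w_j|$, and the second inequality persists.

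Fix a large $R$. Let $\ell_j=\{t\theta_j:t\ge R\}$, oriented outwards, and put
$$J_j=2^{2m-1}\int_{\ell_j}\delta(\kappa)\,\kappa^{2m-2}d\kappa .$$
We claim that, for some constant $C$,
\begin{equation}\label{disp}
f_m(\gamma)=\frac i\pi\sum_{j=1}^3\langle\gamma,w_j\rangle J_j+O(C^m).
\end{equation}
By linearity and cyclic symmetry it suffices to take $\gamma=w_1$.

The rays $-\ell_2,\ell_3,\ell_2,-\ell_3$, in this anticlockwise order, cut the domain $|\kappa|\ge R$ into four sectors. The sector between $-\ell_2$ and $\ell_3$ and the opposite one meet only the first of the lines $\re\kappa w_j=0$. There we put $H=-\phi_2-\phi_3$. The other two sectors do not meet the first line, and there we put $H=\phi_1$. On each of the four closed sectors $H$ is holomorphic and has the expansion (\ref{formal}) with $\gamma=w_1$. Therefore
$$\lim_{R'\to\infty}2^{2m-1}\oint_{|\kappa|=R'}H\,\kappa^{2m-2}d\kappa=-2\pi i\,f_m(w_1).$$
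Now apply Cauchy's theorem in each sector. The circle $|\kappa|=R$ contributes $O(C^m)$. Each ray contributes the outward integral of the jump of $H$, taken as the value on the clockwise side minus the value on the other side. This jump is $\delta$ on $\pm\ell_2$ and $-\delta$ on $\pm\ell_3$. Since $\delta$ is odd, opposite rays contribute equally. So $-2\pi i\,f_m(w_1)=2(J_2-J_3)+O(C^m)$, which is (\ref{disp}).

Next we insert Lemma \ref{jump} into $J_j$. By (\ref{ray}) the remainder contributes $O((2m-2)!\,b^{-2m})$ with some $b>|w_j|$. In the main term we may, by Lemma \ref{floq}, turn $\ell_j$ onto the ray $\kappa w_j>0$ at the cost of $O(C^m)$. On that ray
$$e^{-2\phi_j}=e^{-2\kappa w_j}\Big(\sum_{n=0}^{N-1}h_n(w_j)(2\kappa)^{-n}+O(\kappa^{-N})\Big).$$
Extending the integrals of the individual terms to the origin costs another $O(C^m)$, and we get
$$J_j=-4\sin^2\pi x\sum_{n=0}^{N-1}h_n(w_j)\frac{(2m-2-n)!}{w_j^{2m-1-n}}+O\Big(\frac{(2m-2-N)!}{|w_j|^{2m}}\Big).$$
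In (\ref{disp}) the vectors $w_j$ parallel to $\gamma$ drop out, and those longer than $\varrho$ are absorbed in the error term. By (\ref{Wsub}) there remains exactly one vector from each pair $\pm w$ in $W$. Since $h_n(-w)=(-1)^nh_n(w)$, the vectors $w$ and $-w$ give equal terms in the statement of the theorem. This completes the proof. \qed

\medskip

{\it Proof of Corollary \ref{conj3}.} Put $C_m=(-1)^{m-1}2\pi i\,(2m-2)!\,\varrho^{1-2m}$ and
$$\Theta_m=\sum_{w\in W}\langle\gamma,w\rangle\Big(\frac\varrho w\Big)^{2m-1},\qquad \Xi_m=\sum_{w\in W}\langle\gamma,w\rangle\,w\xi(w)\Big(\frac\varrho w\Big)^{2m-1}.$$
By (\ref{B2}) we have $2\mathcal B_{2m-2}/C_m=\Theta_m+O(m^{-2})$. Theorem \ref{asym} with $N=2$ gives
$$\frac{\mathcal F_m}{C_m}=\frac{\sin^2\pi x}{\pi^2}\Big(\Theta_m+\frac{4\lambda}{m-1}\,\Xi_m\Big)+O(m^{-2}).$$
Hence, whenever $\Phi_m$ is defined,
\begin{equation}\label{key}
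\Big(\Phi_m(x)-\frac{\sin^2\pi x}{\pi^2}\Big)\big(\Theta_m+O(m^{-2})\big)=\frac{4\lambda\sin^2\pi x}{\pi^2(m-1)}\,\Xi_m+O(m^{-2}).
\end{equation}

If $\Lambda$ is not rhombic, or is rectangular but not square, then $w_1,w_2,w_3$ have different lengths. So $W$ is a single pair and $|\Theta_m|\ge2$. For the square lattice $W\subset\{\pm w,\pm iw\}$ for some $w$, so $|\Theta_m|=2|n_1\pm in_2|\ge2$ with integers $n_1,n_2$ not both zero. Since $\Xi_m$ is bounded, (a) follows.

In case (b) write $-v/w=e^{2\pi i\vartheta}$, where $\vartheta$ is irrational. The denominators of two consecutive convergents of $\vartheta$ are coprime, so infinitely many of the denominators are odd. For such a denominator $2m-1$ we have $1+(v/w)^{2m-1}=O(1/m)$. Along this sequence
$$\Theta_m=O(1/m),\qquad|\Xi_m|\to2\,|\langle\gamma,w\rangle|\,|v\xi(v)-w\xi(w)|>0 .$$
For non-integer $x$ we have $\lambda\sin^2\pi x\ne0$. By (\ref{key}), $\Phi_m(x)$ is then either undefined or bounded away from $\pi^{-2}\sin^2\pi x$ for all large $m$ in the sequence.

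In the example $v=\frac12+i$, $w=v-1$ and $\xi=\eta$. The ratio $v/w=(3-4i)/5$ is not an algebraic integer, so it is not a root of unity. The Legendre relation $\eta(v)=v\eta(1)-\pi i$ gives $v\eta(v)-w\eta(w)=i(2\eta(1)-\pi)$. This is not zero, because with $q=e^{2\pi iv}=-e^{-2\pi}$
$$2\eta(1)=\frac{\pi^2}3\Big(1-24\sum_{n\ge1}\frac{nq^n}{1-q^n}\Big)=3.43\dots$$
The corollary is proved. \qed

\medskip

{\bf Remark.} In the lemniscatic case $g_1=g_3=0$, with $\gamma$ a shortest period, $W=\{\pm w\}$ and $w\eta(w)=\pi/2$. Since $\pi^{-2}\sin^2\pi x=4\lambda^2(1-4\lambda+\dots)$, formula (\ref{key}) shows that the ratio of the coefficients of $\lambda^3$ and $\lambda^2$ in $\mathcal F_m$ is $-4+\frac{2\pi}{m-1}+O(m^{-2})$. For $m=8$ the first two terms give $-3.102\dots$, while the table in \cite{GV} gives $-224640/72576=-3.095\dots$

\section{Application: the Lam\'e density of states}

Let $g_1=0$ and let $\Lambda$ be rectangular, with real period $\gamma=2\omega>0$ and imaginary period $2\omega'$. Consider the operator $-d^2/dz^2+n(n+1)\wp(z)$ on the line $\omega'+\mathbb R$. Its density of states has the high-energy expansion \cite[section 6]{GV}
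\begin{equation}\label{rho}
\rho(E)\sim\frac1{2\pi\sqrt E}\Big(1+\sum_{m\ge1}\frac{2m-1}{4^m\omega}\,\frac{\mathcal F_m(\lambda)}{E^m}\Big),\qquad\lambda=\frac{n(n+1)}2 .
\end{equation}
Here $W=\{\pm2\omega'\}$, and for non-integer $n$ Theorem \ref{asym} gives the exact rate at which this series diverges:
$$\mathcal F_m=\frac{4\sin^2\pi n}{\pi}\,\frac{(2m-2)!}{|2\omega'|^{2m-1}}\Big(1+\frac{4n(n+1)\,\omega'\zeta(\omega')}{m-1}+O(m^{-2})\Big).$$

For a positive integer $n$ one has $\rho=P_n(E)/(2\pi\sqrt{R_{2n+1}(E)})$, where $R_{2n+1}$ is the monic spectral polynomial and $P_n=E^n+a_1E^{n-1}+\dots+a_n$. Theorem 2 of \cite{GV} says that $a_N$ is a polynomial in $n$, $g_2$, $g_3$ and $\bar\wp=-\eta/\omega$, of degree $[5N/2]$ in $n$. A short argument gives the leading term at each monomial separately.

\begin{prop}
Let $N=\epsilon+2k+3l$ with $\epsilon\in\{0,1\}$. The coefficient of $\bar\wp^{\,\epsilon}g_2^kg_3^l$ in $a_N$ is a polynomial in $n$ with the leading term
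$$\frac{(-1)^{k+l}}{2^\epsilon\,k!\,l!}\Big(\frac1{30}\Big)^k\Big(\frac2{105}\Big)^l\,n^{2\epsilon+5k+7l}.$$
\end{prop}

{\it Proof.} Let $S_j$ be the sum of the $j$-th powers of the roots of $R_{2n+1}$. It is shown in \cite{GV1} that $S_j$ is a polynomial in $n$ of degree at most $2j+1$, whose coefficients are polynomials of weight $2j$ in $g_2,g_3$, and that
$$S_1=0,\qquad S_2=\tfrac2{15}g_2n^5+\dots,\qquad S_3=\tfrac4{35}g_3n^7+\dots$$
By (\ref{rho})
$$1+\sum_{N\geq 1}a_Nt^N=\Big(1+\sum_{m\ge1}\frac{2m-1}{4^m\omega}\,\mathcal F_m\,t^m\Big)\exp\Big(-\sum_{j\ge2}\frac{S_j}{2j}\,t^j\Big).$$
Since $\mathcal F_m$ has degree at most $2m$ in $n$, a contribution to $a_N$ with $s$ factors $S_j$ has degree at most $2N+s$. Each such factor brings at least one $g_2$ or $g_3$, so for our monomial $s\le k+l$. Equality holds only for the term $(\lambda\bar\wp)^\epsilon(-S_2/4)^k(-S_3/6)^l/(k!\,l!)$, which gives the claim. \qed

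\section{Some open questions}

Theorem \ref{signs} does not say exactly which of the polynomials $A^{(m)}_{jkl}$ with $jl\ne0$ are alternating. By (\ref{fm}) and (\ref{da}), the only obstruction is the term $-\frac12g_1g_3$.

For rhombic lattices Corollary \ref{conj3}(b) leaves out the case $v\xi(v)=w\xi(w)$. There one has to use the further terms of Theorem \ref{asym}, and we expect the answer to depend on finer Diophantine properties of $\arg(v/w)$.

Finally, the counterexample to (\ref{limit}) comes from a cancellation between two periods, while Proposition \ref{rec} involves no cancellations at all. It would be interesting to know whether the individual polynomials $A^{(m)}_{0kl}$ and $B^{(m)}_{0kl}$, normalised to begin with $4\lambda^2$, always tend to $\pi^{-2}\sin^2\pi x$.

\end{document}
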